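\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\eps}{\varepsilon}

\title[Local criteria with losses]{Local criteria with losses:\\ strict connectivity comparisons from a single local gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

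\begin{document}

\begin{abstract}
We prove a local-to-global comparison for percolation models on $\Z^d$ in which every vertex chooses some of its neighbors. Known criteria of this type require one model to be at least as likely as the other to hit every set of neighbors. We show that, under a mild support condition, a gain on a single proper set pays for small losses on all other sets and makes the comparison strict. The choices of different vertices may be dependent. As applications, we show that the directed nearest-neighbor model has a strictly smaller threshold than Bernoulli bond percolation for every $d\ge2$, and that the bidirectional $3$-neighbor graph on $\Z^2$ percolates. For $d=2$, $d=3$ and all large $d$, the bidirectional $k$-neighbor graph percolates if and only if $k(k-1)>2d$.
\end{abstract}

\maketitle

\section{Introduction}
Few percolation thresholds are known exactly, and much of what is known about the others comes from comparing one model with another. When each vertex chooses a random set of neighbors, such a comparison does not need a monotone coupling. B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as \cite[Theorem~2.1]{BJKLRT} showed that, for i.i.d.\ choices, one-arm probabilities are ordered as soon as the probabilities of hitting each set of neighbors are ordered. This principle goes back to Kuulasmaa \cite{Kuu} and is closely related to McDiarmid's clutter percolation theorem \cite{McD}. M\"onch and Klippel \cite[Theorem~B]{MK} recently formulated it for arbitrary independent finite ranges on a countable set.

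These criteria need every local inequality to hold, and they cannot separate critical points. The strict version \cite[Theorem~2.3]{BJKLRT} needs a strict inequality for every nonempty proper set of neighbors. This excludes the most natural situation, in which the two models have the same edge density and differ only in their correlations.

In this paper we weaken the hypothesis of the local-to-global principle and strengthen its conclusion. Under a support condition, which is automatic if one of the models is Bernoulli percolation, a gain on one proper set allows all other local inequalities to fail by a small amount. Neither independence nor translation invariance is assumed. For independent choices, the smaller one-arm probability is bounded by a power strictly greater than one of the larger. The proof rests on the idea of Aizenman and Grimmett \cite{AG} of comparing pivotal probabilities by local modifications. We combine it with an interpolation that incurs all losses in a region where such modifications are available.

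Our applications concern the nearest-neighbor graphs introduced in \cite{JKLT}. The directed $2$-neighbor graph is known to percolate in all dimensions, by \cite{CHJK} for $d=2$ and by Liu, Xiang and Zou \cite{LXZ} for $d\ge3$. We show that the directed threshold lies strictly below the Bernoulli threshold, which to our knowledge was known only for $d=2$ \cite{CHJK}. For the bidirectional graph, the critical degree was determined up to a factor $1+o(1)$ as $d\to\infty$ in \cite[Proposition~3.8]{BJKLRT}. We determine the integer degrees that percolate exactly, for $d=2$, $d=3$ and all large $d$. This includes the planar $3$-neighbor graph, which was conjectured to percolate in \cite[Section~3.2]{JKLT} and is listed as open in \cite[Table~1]{BJKLRT}.

\medskip
Section~\ref{sec:main} contains the comparison theorems and their proofs. Section~\ref{sec:app} treats the directed and bidirectional graphs, a planar family with geometric constraints, and a dependent field that yields $p_c(d)<1/d$ for Bernoulli bond percolation in all dimensions $d\ge4$.

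\section{Setting and main results}\label{sec:main}
Throughout, $d\ge2$, $o$ is the origin of $\Z^d$, $\|\cdot\|$ is the $\ell_1$-norm and $\cN_u$ is the set of nearest neighbors of $u$. A \emph{configuration} assigns to each $u\in\Z^d$ a set $N(u)\subseteq\cN_u$, whose elements are \emph{chosen} by $u$. We treat two models in parallel. In the \emph{directed model}, the edge from $u$ to $v$ is open if $u$ chooses $v$. In the \emph{bidirectional model}, it is open if $u$ and $v$ choose each other. Put $B_n=\{u\colon\|u\|\le n\}$ and $\partial B_n=B_{n+1}\setminus B_n$, and let
\[
E_n=\{o\rightsquigarrow\partial B_n\}
\]
be the event that an open path leads from $o$ to $\partial B_n$.

A \emph{field} is an arbitrary probability measure $\P$ on configurations. It \emph{percolates} if $\inf_n\P[E_n]>0$. We write $\bP_u$ for the conditional law of $N(u)-u$ under $\P$, given $(N(v))_{v\ne u}$. This is a random probability measure on the subsets of $\cN_o$. For an i.i.d.\ field it equals a deterministic \emph{local law} $\bP$. The point mass at $S\subseteq\cN_o$ is denoted by $\bD_S$.

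\subsection{Local tests}
For $\emptyset\ne A\subseteq\cN_o$, let $H_A=\{S\subseteq\cN_o\colon S\cap A\ne\emptyset\}$.
\begin{itemize}
\item In the directed model, the \emph{tests} are the events $H_B$. Such a test is \emph{essential} if $B\ne\cN_o$. The \emph{basic} sets are the subsets of $\cN_o$ with at most one element.
\item In the bidirectional model, the \emph{tests} are the events $H_B$ and the events $H_A\cap H_B$ with $A\cap B=\emptyset$. The tests of the second kind are \emph{essential}, except when $d=2$ and $\{A,B\}=\{\{\pm e_1\},\{\pm e_2\}\}$. All subsets of $\cN_o$ are \emph{basic}.
\end{itemize}
In both models, every test contains $\cN_o$ and at least one basic set, and no test contains $\emptyset$. All statements of this section apply to both models unless we say otherwise. Finally, set
\[
R=4d+1\qquad\text{and}\qquad m=|B_R|.
\]

\begin{theorem}[Local-to-global with losses]\label{thm:main}
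Let $\P$ and $\Q$ be fields, let $T_0$ be an essential test and let $\delta,\gamma,\eta\in[0,1]$. Assume that, for every $u\in\Z^d$ and $\P\otimes\Q$-almost surely,
\begin{align}
\bQ_u[T]&\ge\bP_u[T]-\delta&&\text{for every test $T$,}\label{eq:loss}\\
\bQ_u[T_0]&\ge\bP_u[T_0]+\gamma,&&\label{eq:gain}\\
\bP_u[S]+\bQ_u[S]&\ge2\eta&&\text{for every basic set $S$.}\label{eq:support}
\end{align}
Put $\kappa=(\eta/8)^{m+1}$. If $\delta\le\kappa\gamma$, then
\begin{equation}\label{eq:global}
\P[o\rightsquigarrow\partial B_n]\le\Q[o\rightsquigarrow\partial B_n]
\end{equation}
for all $n>8d$, and for all $n\ge0$ when $\delta=0$. If in addition $\P$ and $\Q$ are product measures, then
\begin{equation}\label{eq:power}
\P[o\rightsquigarrow\partial B_n]\le\Q[o\rightsquigarrow\partial B_n]^{1+\kappa\gamma}\qquad\text{for all $n>8d$.}
\end{equation}
\end{theorem}

For i.i.d.\ fields and $\delta=\gamma=\eta=0$, the directed case is \cite[Theorem~2.1]{BJKLRT}. The bidirectional case then corresponds to \cite[Theorem~3.9]{BJKLRT}, with the tests $H_B$ added to account for the two ends of a path. The main new content lies in the regime $\kappa\gamma>0$. There, losses are permitted, and \eqref{eq:power} separates the percolation probabilities whenever that of $\Q$ lies in $(0,1)$.

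Note that \eqref{eq:support} only concerns the sum of the two laws, so one of the models may have rigid degree constraints. The constant $\kappa$ is very small, and the applications only use that it is positive.

\subsection{Interpolation inequality}
Fix $n$. Let $X\sim\P$ and $Y\sim\Q$ be independent. Given a probability vector $\lambda=(\lambda_1,\dots,\lambda_4)$, attach to the vertices i.i.d.\ labels $L(u)$ with law $\lambda$, independently of $X$ and $Y$. Let $N(u)$ be $X(u)$, $Y(u)$, $\cN_u$ or $\emptyset$ according to whether $L(u)$ is $1$, $2$, $3$ or $4$. We write $\P_\lambda$ and $\mathbb E_\lambda$ for the resulting probability and expectation, and put $f(\lambda)=\P_\lambda[E_n]$. Given $\mathcal F_{a^{\rm c}}=\sigma(X(v),Y(v),L(v)\colon v\ne a)$, the set $N(a)-a$ has law
\[
\bR_a^\lambda=\lambda_1\bP_a+\lambda_2\bQ_a+\lambda_3\bD_{\cN_o}+\lambda_4\bD_\emptyset.
\]
The \emph{section} $T_a$ of a vertex $a\in B_{n+1}$ is the family of all $S\subseteq\cN_o$ such that $E_n$ occurs when $N(a)$ is reset to $a+S$. It does not depend on $N(a)$. We call $a$ \emph{pivotal} if $T_a$ is neither empty nor the family of all subsets, and we set
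\[
\Pi(\lambda)=\sum_{a\in B_{n+1}}\P_\lambda[a\text{ is pivotal}],\qquad
\Pi_0(\lambda)=\sum_{a\in B_{n+1}}\P_\lambda[T_a=T_0].
\]

\begin{proposition}[Interpolation]\label{prop:int}
\leavevmode
\begin{enumerate}[(i)]
\item The section of a pivotal vertex is a test. Along a segment $\lambda(t)=(1-t)\lambda+t\lambda'$,
\[
\frac{\rm d}{{\rm d}t}f(\lambda(t))=\sum_{a\in B_{n+1}}\mathbb E_{\lambda(t)}\Big[\big(\bR_a^{\lambda'}[T_a]-\bR_a^{\lambda}[T_a]\big)\mathbf 1\{a\text{ is pivotal}\}\Big].
\]
\item If $n>8d$ and $\bR_a^\lambda[S]\ge\rho$ almost surely for all $a$ and all basic $S$, then $\Pi_0(\lambda)\ge\rho^m\Pi(\lambda)/m$.
\item If $\P$ and $\Q$ are product measures, then $\Pi(\lambda)\ge f(\lambda)\log(1/f(\lambda))$.
\end{enumerate}
\end{proposition}

We first derive the theorem. The straight segment from $\P$ to $\Q$ is not suitable when $\delta>0$, because the constant $\rho$ in (ii) may vanish at its ends. We therefore take a detour whose first and last legs involve no loss.

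\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda^0=(1,0,0,0)$ and $\lambda^3=(0,1,0,0)$, so that $f(\lambda^0)=\P[E_n]$ and $f(\lambda^3)=\Q[E_n]$. If $\delta=0$, then (i) and \eqref{eq:loss} show that $f$ is nondecreasing from $\lambda^0$ to $\lambda^3$, for every $n\ge0$. This settles the last assertion about \eqref{eq:global}, and the whole theorem if $\kappa\gamma=0$.

Assume now that $\kappa\gamma>0$ and $n>8d$. Put $\rho=\eta/4$ and $\tau=\delta/(2\eta)$. The assumption $\delta\le\kappa\gamma$ gives
\begin{equation}\label{eq:tau}
2\tau\le\frac{\gamma\rho^m}{8\cdot2^m}\le\frac{\gamma\rho^m}{8m},
\end{equation}
and in particular $\tau\le1/2$. We pass through the points
\[
\lambda^1=\big(\tfrac34(1-\tau),\tfrac14(1-\tau),\tau,0\big),\qquad
\lambda^2=\big(\tfrac14(1-\tau),\tfrac34(1-\tau),0,\tau\big).
\]
Fix a vertex $a$ and a test $T$, and drop the index $a$.

\emph{First leg.} The law $\bM=(3\bP+\bQ)/4$ satisfies $\bM[T]\ge\bP[T]-\delta/4$ and $1-\bM[T]\ge\bM[\emptyset]\ge\eta/2$. Hence
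\[
\bR^{\lambda^1}[T]=\bM[T]+\tau(1-\bM[T])\ge\bP[T]-\delta/4+\tau\eta/2=\bP[T],
\]
and (i) gives $f(\lambda^0)\le f(\lambda^1)$.

\emph{Last leg.} The law $\bM'=(\bP+3\bQ)/4$ satisfies $\bM'[T]\le\bQ[T]+\delta/4$. Also $\bM'[T]\ge\eta/2$, since $T$ contains a basic set. Hence
\[
\bR^{\lambda^2}[T]=\bM'[T]-\tau\bM'[T]\le\bQ[T]+\delta/4-\tau\eta/2=\bQ[T],
\]
and (i) gives $f(\lambda^2)\le f(\lambda^3)$.

\emph{Middle leg.} Here
\[
\bR^{\lambda^2}[T]-\bR^{\lambda^1}[T]=\tfrac12(1-\tau)\big(\bQ[T]-\bP[T]\big)-\tau.
\]
Since $\delta/2=\tau\eta\le\tau$, this is at least $-2\tau$ for every test. For $T=T_0$ it is at least $\gamma/4-2\tau$. Along the segment $\lambda(t)$ from $\lambda^1$ to $\lambda^2$, the first two coordinates are at least $1/8$, so \eqref{eq:support} shows that (ii) applies with our choice of $\rho$. Writing $F(t)=f(\lambda(t))$ and using \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:diff}
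F'(t)\ge\frac\gamma4\,\Pi_0(\lambda(t))-2\tau\,\Pi(\lambda(t))\ge\frac{\gamma\rho^m}{8m}\,\Pi(\lambda(t))\ge\kappa\gamma\,\Pi(\lambda(t)).
\end{equation}
Thus $f(\lambda^1)\le f(\lambda^2)$, which proves \eqref{eq:global}.

Finally, let $\P$ and $\Q$ be product measures. We have $0<F<1$, since basic sets suffice both to open a path and to isolate the origin. By \eqref{eq:diff} and (iii), the function $g=\log(1/F)$ satisfies $g'\le-\kappa\gamma g$. Therefore $g(0)\ge e^{\kappa\gamma}g(1)\ge(1+\kappa\gamma)g(1)$, that is, $f(\lambda^1)\le f(\lambda^2)^{1+\kappa\gamma}$. Together with the other two legs, this is \eqref{eq:power}.
\end{proof}

Part (ii) of the proposition rests on the following deterministic statement, proved in Section~\ref{sec:reroute}.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $n>8d$, let $T_0$ be an essential test, and let $a$ be pivotal in a configuration $\omega$. Then there is a vertex $c$ with $a\in c+B_R\subseteq B_{n+1}$ such that one can achieve $T_c=T_0$ by assigning translates of basic sets to the vertices of $(c+B_R)\setminus\{c\}$ and keeping $\omega$ outside $c+B_R$.
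\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
(i) The description of the sections is as in \cite{BJKLRT}. Let $a$ be pivotal, and let $\omega_a$ be the configuration with $N(a)$ reset to $\emptyset$. Since $E_n$ is increasing, it fails in $\omega_a$. Below, every vertex counts as connected to itself.

In the directed model, $a$ lies in $B_n$ and is reached from $o$ in $\omega_a$. Hence $T_a=H_B$, where $a+B$ is the set of neighbors of $a$ from which $\partial B_n$ is reached in $\omega_a$.

In the bidirectional model, consider the neighbors of $a$ that choose $a$. Let $a+A$ consist of those connected to $o$ in $\omega_a$, and let $a+B$ consist of those connected to $\partial B_n$ in $\omega_a$. These sets are disjoint because $E_n$ fails in $\omega_a$. The section is $H_B$ if $a=o$, it is $H_A$ if $a\in\partial B_n$, and it is $H_A\cap H_B$ otherwise. In all cases the sets involved are nonempty, since $T_a\ne\emptyset$.

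For the formula, give the label of each $a\in B_{n+1}$ its own parameter $t_a$. Conditioning on $\mathcal F_{a^{\rm c}}$ shows that the probability of $E_n$ is affine in $t_a$, with slope $\mathbb E[\bR_a^{\lambda'}[T_a]-\bR_a^\lambda[T_a]]$. The integrand vanishes unless $a$ is pivotal, and the chain rule finishes the argument.

(ii) For $c$ with $c+B_R\subseteq B_{n+1}$, let $G_c$ be the event that some assignment as in Lemma~\ref{lem:reroute} achieves $T_c=T_0$. It depends only on the choices outside $c+B_R$. Condition on these, and reveal the choices in $(c+B_R)\setminus\{c\}$ one at a time. Each of them takes a prescribed basic value with conditional probability at least $\rho$, so $\P_\lambda[T_c=T_0]\ge\rho^m\P_\lambda[G_c]$. By the lemma, if $a$ is pivotal, then $G_c$ occurs for some $c$ with $\|c-a\|\le R$. Summing over $a$ gives
\[
\Pi(\lambda)\le m\sum_c\P_\lambda[G_c]\le m\rho^{-m}\Pi_0(\lambda).
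\]

(iii) The sets $N(u)$ are now independent. For independent coordinates, the entropy $\mathbb E[Z\log Z]-\mathbb E[Z]\log\mathbb E[Z]$ of a nonnegative function $Z$ is at most the sum of its expected entropies in the single coordinates \cite[Theorem~4.10]{BLM}. For $Z=\mathbf 1_{E_n}$, the entropy is $f\log(1/f)$. The entropy in the coordinate $a$ is $h\log(1/h)$ with $h=\bR_a^\lambda[T_a]$. This is at most $1$, and it vanishes unless $a$ is pivotal.
\end{proof}

\subsection{Rerouting a pivotal path}\label{sec:reroute}
We modify the configuration inside an $\ell_1$-ball, as Balister, Bollob\'as and Riordan \cite{BBR} do for bond enhancements. The ball is placed so that pivotal vertices near $o$ or near $\partial B_n$ need no separate treatment.

\begin{proof}[Proof of Lemma~\ref{lem:reroute}]
In the bidirectional model, write $T_0=H_A\cap H_B$ and fix $v\in A$. In the directed model, write $T_0=H_B$, fix $v\in\cN_o\setminus B$ and put $A=\{v\}$. As before, $\omega_a$ is $\omega$ with $N(a)$ reset to $\emptyset$.

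\emph{Step 1: the ball.} When $N(a)$ is reset to $\cN_a$, there is an open self-avoiding path $\Gamma$ from $o$ that meets $\partial B_n$ only at its last vertex. It contains $a$, because $E_n$ fails in $\omega_a$. Let $b=a$ if $a$ is not an endpoint of $\Gamma$, and otherwise let $b$ be the vertex next to $a$ on $\Gamma$. Then $1\le\|b\|\le n$. Since $n+1\ge2R$, we can move $b$ away from or towards $o$ by at most $R-1$ steps to obtain a vertex $c$ with $R\le\|c\|\le n+1-R$. With $W=c+B_R$ and $W^\circ=c+B_{R-1}$, we have
\[
a\in W\subseteq B_{n+1},\qquad b\in W^\circ\subseteq B_n\setminus\{o\}.
\]
Let $x$ and $y$ be the first and the last vertex of $\Gamma$ in $W$. Each of them is an endpoint of $\Gamma$ or has a neighbor outside $W$, so both lie in $W\setminus W^\circ$. As $b$ lies strictly between them on $\Gamma$, we have $x\ne y$, $x\notin\partial B_n$ and $y\ne o$. In the directed model, $a$ is either $b$ or $o$, so there we also have $y\ne a$.

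\emph{Step 2: two disjoint connected sets.} We construct disjoint connected sets $V,V'\subseteq W\setminus\{c\}$ with
\begin{equation}\label{eq:sets}
V\setminus W^\circ=\{x\},\qquad V'\setminus W^\circ=\{y\},\qquad c+A\subseteq V,\qquad V'\cap\cN_c=c+B.
\end{equation}
In this step only, we use coordinates centered at $c$.

For $1\le j\le4$, let $K_j=\{u\colon\|u\|_\infty=j\}$. These shells lie in $W^\circ$, and each of them is $2$-connected. Indeed, for $d=2$ it is a cycle. For $d\ge3$ it is the union of its faces, which are $2$-connected grids, and any two non-opposite faces share at least two vertices.

Moreover, $A$ lies in a single component $D$ of $K_1\setminus B$. For $d\ge3$, the set $K_1\setminus B$ is connected, since each face loses at most its center and non-opposite faces share a corner. For $d=2$, the claim could only fail if $A$ and $B$ alternated around the cycle $K_1$, which is the case excluded from the essential tests.

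Any two distinct vertices of the same norm $j\ge2$ have distinct neighbors of norm $j-1$. This is clear if one of them has two nonzero coordinates, since it then has two such neighbors. It is also clear if both lie on coordinate axes. We can therefore run two disjoint paths from $x$ and $y$ along which the norm decreases at each step. Both start outside the cube $[-4,4]^d$, because $R>4d$, and we stop each of them when it first meets $K_4$.

Fix distinct $w,w'\in\cN_o\setminus\{v\}$. By Menger's theorem, the two paths can be continued disjointly inside $K_4$ so as to end in $\{4w,4w'\}$. After relabeling, the path $\Gamma_y$ from $y$ ends at $4w$, and the path $\Gamma_x$ from $x$ ends at $4w'$. Define
\[
V=\Gamma_x\cup(K_3\setminus\{3w\})\cup\{2v\}\cup D,\qquad
V'=\Gamma_y\cup\{3w\}\cup(K_2\setminus\{2v\})\cup B.
\]
These sets are disjoint and satisfy \eqref{eq:sets}. The pieces of $V$ are joined by the edge from $4w'$ to $3w'$ and the path $3v,2v,v$. The pieces of $V'$ are joined by the path $4w,3w,2w$ and the edges from $2z$ to $z$ for $z\in B$. Hence both sets are connected.

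\emph{Step 3: the new choices.} Let $x^-$ be the predecessor of $x$ on $\Gamma$ and $y^+$ the successor of $y$, if they exist. They lie outside $W$, and any instruction involving a nonexistent vertex is to be ignored. All vertices of $W\setminus(V\cup V'\cup\{c\})$ choose nothing.

In the directed model, take spanning trees of $V$ and $V'$ rooted at $c+v$ and $y$, respectively. Each vertex other than the roots chooses only its parent. The root $c+v$ chooses only $c$, and the root $y$ chooses only $y^+$.

In the bidirectional model, each vertex of $V$ chooses its neighbors in $V$, and each vertex of $V'$ chooses its neighbors in $V'$. In addition, $x$ chooses $x^-$, $y$ chooses $y^+$, and the vertices of $c+(A\cup B)$ choose $c$.

All these choices are basic. Let $\omega'$ be the resulting configuration with $N(c)=\emptyset$.

\emph{Step 4: the section of $c$.} The parts of $\Gamma$ up to $x$ and from $y$ on are open in $\omega'$. So in $\omega'$ the origin is connected to each vertex of $c+A$, and each vertex of $c+B$ is connected to $\partial B_n$.

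Let $U$ be the set of vertices reached from $o$ in $\omega$ by open paths that avoid $W$. If $o\in W$, then $U=\emptyset$ and $x=o$. Since $a\in W$, these paths are open in $\omega_a$, where $E_n$ fails. Therefore $U$ does not meet $\partial B_n$, and $y^+\notin U$. By Step~1, $V$ does not meet $\partial B_n$ either.

In the bidirectional model, the only edges between $W$ and its complement that can be open in $\omega'$ are $\{x^-,x\}$ and $\{y,y^+\}$. No open edge inside $W$ leaves $V$. Hence the cluster of $o$ is $U\cup V$, and $E_n$ fails in $\omega'$. The neighbors that choose $c$ are exactly those in $c+(A\cup B)$. It follows that $T_c=H_A\cap H_B$.

In the directed model, no vertex of $U$ chooses a vertex of $\partial B_n$. No vertex of $U$ chooses $y$ either, because $y\ne a$ implies that the part of $\Gamma$ from $y$ on is open in $\omega_a$. By \eqref{eq:sets}, an open edge from $U$ into $W$ thus ends at $x$ or at a vertex of $B_n$ that chooses nothing. Open edges from $V$ end in $V\cup\{c\}$. Hence $E_n$ fails in $\omega'$, while $c$ is reached from $o$. A neighbor of $c$ outside $c+B$ lies in $V$ or chooses nothing, so it does not reach $\partial B_n$. It follows that $T_c=H_B$.
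\end{proof}

\subsection{Strict comparisons and exponential decay}
When $\kappa\gamma>0$, the hypotheses of Theorem~\ref{thm:main} leave room for perturbations. Consequently, one strict inequality can replace the full family of strict inequalities in \cite[Theorem~2.3]{BJKLRT}.

\begin{theorem}[Strict comparison]\label{thm:strict}
Let $\bP$ and $\bQ$ be local laws, with i.i.d.\ fields $\P$ and $\Q$. Assume that $\bP[T]\le\bQ[T]$ for all tests, that the inequality is strict for one essential test, and that $\bP+\bQ$ gives positive mass to every basic set.
\begin{enumerate}[(i)]
\item There is $\zeta>0$ such that $\P'[E_n]\le\Q'[E_n]$ for all $n>8d$, whenever $\P'$ and $\Q'$ are fields whose conditional laws $\bP'_u$ and $\bQ'_u$ are almost surely within total variation distance $\zeta$ of $\bP$ and $\bQ$, respectively, for all $u$.
\item In the directed model, if $\Q$ does not percolate, then $\P[E_n]\le e^{-\mu n}$ for some $\mu>0$ and all $n>8d$.
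\end{enumerate}
\end{theorem}

\begin{proof}
The pair $(\P,\Q)$ satisfies \eqref{eq:loss}--\eqref{eq:support} with parameters $(0,\gamma,\eta)$, where $\gamma,\eta>0$. The pair $(\P',\Q')$ then satisfies them with parameters $(2\zeta,\gamma-2\zeta,\eta-\zeta)$. For small $\zeta$, Theorem~\ref{thm:main} applies and gives (i).

For (ii), take $\P'=\P$ and let $\Q'$ be i.i.d.\ with local law $(1-\zeta)\bQ+\zeta\bD_\emptyset$. By a result of van den Berg, Grimmett and Schinazi \cite{BGS}, in the form stated in \cite[Proposition~2.4]{BJKLRT}, any such thinning of a non-percolating i.i.d.\ directed model satisfies $\Q'[E_n]\le e^{-\mu n}$ for some $\mu>0$.
\end{proof}

\begin{remark}
Neither the word ``essential'' nor the support condition can be dropped. In the directed model on $\Z^2$, let $\bP$ be uniform on all subsets of $\cN_o$, and let $\bQ$ be uniform on those of odd size. The two laws agree on $H_B$ for all $B\ne\cN_o$, and $\bQ[H_{\cN_o}]>\bP[H_{\cN_o}]$. Only the origin can have section $H_{\cN_o}$, so replacing $\bP$ by $\bQ$ at any other vertex does not change the probability of $E_n$. Since $\bQ\le2\bP$, we get $\Q[E_n]\le2\P[E_n]$. By \cite[Lemma~3.5]{BJKLRT}, $\P[E_n]$ is the one-arm probability of critical planar bond percolation, which tends to zero but not exponentially fast. So (ii) fails. If we view the same laws on the four horizontal directions of $\Z^3$, then the strict inequality occurs for an essential test, and only the support condition is violated.
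\end{remark}

\section{Applications}\label{sec:app}
Let $\bP_p$ be the local law under which the neighbors are chosen independently with probability $p$. For $0<p<1$ it gives positive mass to all subsets. In the directed model, it has the same one-arm probabilities as Bernoulli bond percolation with parameter $p$ \cite[Lemma~3.5]{BJKLRT}. In the bidirectional model, it is Bernoulli bond percolation with parameter $p^2$. We write $p_c(d)$ for the Bernoulli bond threshold of $\Z^d$ and $c(d)$ for the connective constant, and recall that $1/(2d-1)<1/c(d)\le p_c(d)<1$.

\subsection{Directed nearest-neighbor models}
For $p\in[0,1]$, write $2dp=k+\eps$ with $k\in\Z$ and $\eps\in[0,1)$. Under the local law $\bQ_p$, a vertex chooses a uniform set of $k$ neighbors with probability $1-\eps$, and a uniform set of $k+1$ neighbors otherwise. Following \cite{JKLT,CHJK,BJKLRT}, we call the corresponding directed and bidirectional models the $2dp$-DnG and the $2dp$-BnG. Both are monotone in $p$, and their critical values are denoted by $p_c^{\rm D}(d)$ and $p_c^{\rm B}(d)$. The laws $\bP_p$ and $\bQ_p$ are continuous in $p$, and by \cite[Corollary~3.3]{BJKLRT},
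\begin{equation}\label{eq:oneset}
\bP_p[H_B]\le\bQ_p[H_B]\qquad\text{for all }\emptyset\ne B\subseteq\cN_o.
\end{equation}
Equality holds for $|B|=1$, so the strict comparison of \cite{BJKLRT} is not available here.

Under $\bQ_p$, two given neighbors are both chosen with probability
\begin{equation}\label{eq:r}
r(p)=\frac{k(k-1)+2k\eps}{2d(2d-1)}=p^2-\frac{2dp(1-p)-\eps(1-\eps)}{2d(2d-1)}.
\end{equation}
Among integer-valued random variables with mean $k+\eps$, the smallest variance is $\eps(1-\eps)$, and it is attained only by the law supported on $\{k,k+1\}$. Comparing with the binomial distribution, we see that $r(p)<p^2$ for $0<p<1$.

\begin{corollary}[Degree constraints strictly help]\label{cor:D}
For every $d\ge2$, we have $p_c^{\rm D}(d)<p_c(d)$.
\end{corollary}

\begin{proof}
Let $p=p_c(d)$. For $|B|=2$, we have $\bQ_p[H_B]=2p-r(p)>2p-p^2=\bP_p[H_B]$. By \eqref{eq:oneset}, Theorem~\ref{thm:strict} applies to $\bP_p$ and $\bQ_p$. So for small $s>0$ and all $n>8d$, the one-arm probability for $\bQ_{p-s}$ is at least that for $\bP_{p+s}$, which is bounded away from zero.
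\end{proof}

For $d=2$, this gives a new proof, without planar duality for the constrained model, of the main theorem of \cite{CHJK}.

\subsection{Bidirectional nearest-neighbor models}
In the BnG, an interior vertex of an open path must choose two given neighbors. This suggests that $r(p)$ plays the role of the edge density, which the next theorem confirms.

\begin{theorem}[Threshold of the bidirectional model]\label{thm:B}
For every $d\ge2$,
\[
1/c(d)\le r\big(p_c^{\rm B}(d)\big)<p_c(d).
\]
In particular, the $2dp$-BnG percolates whenever $r(p)\ge p_c(d)$.
\end{theorem}

The lower bound is the path-counting argument of \cite{JKLT}. For the upper bound, we need a sharp form of \cite[Lemma~3.10]{BJKLRT}, where $\bQ_{k/(2d)}$ is compared with $\bP_{(k-1)/(2d)}$. The parameter $q$ below is optimal, since equality holds for two singletons.

\begin{lemma}[Sharp local comparison]\label{lem:sharp}
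Let $1/d\le p<1$ and $q=\sqrt{r(p)}$. Then $\bP_q[T]\le\bQ_p[T]$ for all tests of the bidirectional model. The inequality is strict for $T=H_A\cap H_B$ with $|A|=1$ and $|B|=2$.
\end{lemma}

\begin{proof}
We have $2\le k\le2d-1$ and $0<q<p$. The tests $H_B$ are therefore covered by \eqref{eq:oneset}.

Let $u_j$ be the $\bQ_p$-probability that two given neighbors are chosen and $j$ given further neighbors are not, with $u_j=0$ for $j>2d-2$. Let $v_j=q^2(1-q)^j$ for all $j\ge0$, so that $u_0=v_0$. We have $u_j=0$ for $j>2d-k$, while for $0\le j\le2d-k$,
\[
u_j=\binom{2d-2-j}{k-2}\Bigg[\frac{1-\eps}{\binom{2d}{k}}+\frac{\eps\,(2d-k-j)}{(k-1)\binom{2d}{k+1}}\Bigg].
\]
On this range, $u_j$ is a product of positive affine functions of $j$. Hence $\log(u_j/v_j)$ is concave there, and it vanishes at $j=0$. Consequently, there is $j_*\ge0$ such that
\begin{equation}\label{eq:sign}
u_j\ge v_j\quad\text{for }j\le j_*,\qquad u_j<v_j\quad\text{for }j>j_*.
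\end{equation}
In a fixed ordering of $\cN_o$, the second chosen neighbor is in position $j+2$ with probability $(j+1)u_j$. At least two neighbors are chosen, and so
\begin{equation}\label{eq:sum}
\sum_{j\ge0}(j+1)u_j=1=\sum_{j\ge0}(j+1)v_j.
\end{equation}

Now let $A$ and $B$ be disjoint and nonempty. Decomposing according to the first chosen element of $A$ and the first chosen element of $B$ gives
\[
\bQ_p[H_A\cap H_B]-\bP_q[H_A\cap H_B]=\sum_{i=0}^{|A|-1}\sum_{i'=0}^{|B|-1}(u_{i+i'}-v_{i+i'})=\sum_{j\ge0}w_j\,(j+1)(u_j-v_j),
\]
where
\[
w_j=\max\Big\{0,\ \min\Big\{1,\frac{|A|}{j+1},\frac{|B|}{j+1},\frac{|A|+|B|}{j+1}-1\Big\}\Big\}
\]
is nonincreasing in $j$. By \eqref{eq:sum}, the last sum does not change if $w_j$ is replaced by $w_j-w_{j_*}$. After this replacement, all terms are nonnegative by \eqref{eq:sign}.

For $|A|=1$ and $|B|=2$, the difference equals $u_1-v_1$. If $u_1\le v_1$, then concavity gives $u_j\le v_j$ for all $j$, with strict inequality for $j>2d-k$. This contradicts \eqref{eq:sum}.
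\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The function $r$ is continuous, vanishes on $[0,1/(2d)]$ and is strictly increasing afterwards. A given self-avoiding path with $\ell\ge1$ edges is open with probability $p^2r(p)^{\ell-1}$. So there is no percolation if $r(p)c(d)<1$, which gives the lower bound.

Since $r(1/d)<1/(2d-1)<p_c(d)<r(1)$, there is $p_*\in(1/d,1)$ with $r(p_*)=p_c(d)$. Put $q=\sqrt{p_c(d)}$. By Lemma~\ref{lem:sharp}, Theorem~\ref{thm:strict} applies to $\bP_q$ and $\bQ_{p_*}$. So for small $s>0$ and all $n>8d$, the one-arm probability for $\bQ_{p_*-s}$ is at least that of Bernoulli bond percolation with parameter $(q+s)^2>p_c(d)$. Hence $p_c^{\rm B}(d)<p_*$.
\end{proof}

\begin{corollary}[Exact criterion for integer degrees]\label{cor:exact}
Let $d=2$, $d=3$, or let $d$ be sufficiently large. For $k\in\{1,\dots,2d\}$, the $k$-BnG on $\Z^d$ percolates if and only if $k(k-1)>2d$. In particular, the $3$-BnG on $\Z^2$ percolates.
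\end{corollary}

\begin{proof}
Here $r=k(k-1)/(2d(2d-1))$. If $k(k-1)\le2d$, then $r\le1/(2d-1)<1/c(d)$, and there is no percolation. Otherwise $k(k-1)\ge2d+2$ by parity. Theorem~\ref{thm:B} then gives percolation provided that
\begin{equation}\label{eq:cond}
(2d-1)\,p_c(d)\le1+1/d.
\end{equation}
For $d=2$, this holds with equality, because $p_c(2)=1/2$ \cite{Kes}. For large $d$, it follows from the expansion $p_c(d)=(2d)^{-1}+(2d)^{-2}+O(d^{-3})$ of Hara and Slade \cite{HS}, which gives $(2d-1)p_c(d)=1+O(d^{-2})$. For $d=3$, the condition $k(k-1)>6$ forces $k\ge4$. Then $r\ge2/5$, whereas $p_c(3)\le0.3473$ \cite{YW}.
\end{proof}

The planar case has a simple reading: if every vertex of $\Z^2$ deletes one of its four edges uniformly at random, an infinite cluster survives. Since \eqref{eq:cond} is an equality for $d=2$, this conclusion depends on the strictness in Theorem~\ref{thm:strict}.

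The criterion of Corollary~\ref{cor:exact} holds in every dimension that satisfies \eqref{eq:cond}. An explicit example is $d=11$, where $(2d-1)p_c(d)\le1.01306$ \cite{FH}. Theorem~\ref{thm:B} and Proposition~\ref{prop:ising} below also give percolation for $k=5$ in dimensions $4$ and $5$, where $r=5/14$ and $r=2/9$, respectively. We do not settle all intermediate dimensions. Table~\ref{tab} shows what remains open for $d\le5$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $k\le2$ & $k=3$ & $k=4$ & $k=5$ & $6\le k\le2d$\\\hline
$d=2$ & no & \textbf{yes} & yes & -- & --\\\hline
$d=3$ & no & no & \textbf{yes} & yes & yes\\\hline
$d=4$ & no & no & open & \textbf{yes} & yes\\\hline
$d=5$ & no & no & open & \textbf{yes} & yes\\\hline
\end{tabular}
\medskip
\caption{Percolation in the $k$-BnG. The entries in bold are listed as open in \cite[Table~1]{BJKLRT}.}\label{tab}
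\end{table}

\subsection{Directed models with geometric constraints}
On $\Z^2$, let each vertex choose a given pair of perpendicular directions with probability $\alpha$, and a given pair of opposite directions with probability $1/2-2\alpha$, where $0\le\alpha\le1/4$. Percolation was proved in \cite{CHJK} for $\alpha=1/6$ and $\alpha=1/4$. In \cite[Section~3.3]{BJKLRT}, it was proved for $1/8\le\alpha\le1/4$ after adding a small density of extra edges.

\begin{corollary}
There is $\alpha_0<1/8$ such that this directed model percolates for all $\alpha\in[\alpha_0,1/4]$, without extra edges.
\end{corollary}

\begin{proof}
A single direction, a perpendicular pair, an opposite pair and a triple are hit with probabilities $1/2$, $1-\alpha$, $1/2+2\alpha$ and $1$. Under $\bP_{1/2}$, the corresponding values are $1/2$, $3/4$, $3/4$ and $7/8$. So for each $\alpha\in[1/8,1/4]$, Theorem~\ref{thm:strict} applies, with a strict inequality on triples. Hence the model with any parameter close enough to $\alpha$ has one-arm probabilities at least those of $\bP_{1/2+s}$, for some $s>0$ and all $n>8d$.
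\end{proof}

For $\alpha<1/8$, the local inequality with respect to $\bP_{1/2}$ is false on opposite pairs. This part of the range therefore uses a loss $\delta>0$ even against the critical Bernoulli law.

\subsection{A dependent field and Bernoulli bond percolation}
For $d\ge3$, let $g_d$ be the expected number of visits to $o$ of a simple random walk started at $o$. Jiang and Lang \cite{JL} derived the bound $p_c(d)<1-e^{-g_d/d}$ from the Ising model. Viewing the Ising spins as a dependent field in Theorem~\ref{thm:main} improves this by a constant factor. Only the case $\delta=0$ is needed, and one could also argue by stochastic domination of the spins followed by a site-bond comparison.

\begin{proposition}\label{prop:ising}
For $d\ge3$,
\[
p_c(d)\le\frac{1-e^{-g_d/d}}{1+e^{-2g_d}}.
\]
In particular, $p_c(4)<0.246$, $p_c(5)<0.188$, and $p_c(d)<1/d$ for all $d\ge4$.
\end{proposition}

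\begin{proof}
Let $\beta>g_d/(2d)$, and sample $\sigma$ from the plus state of the nearest-neighbor Ising model at inverse temperature $\beta$. By the infrared bound \cite{FSS}, its magnetization is positive. Put $x=(1-e^{-2\beta})^{1/2}$. By the Edwards--Sokal coupling \cite[Chapters~4 and~5]{Gri}, if each edge between two plus spins is opened independently with probability $x^2$, then $o$ lies in an infinite cluster with positive probability.

This is the bidirectional model for the field $\P$ in which, independently given $\sigma$, plus vertices choose according to $\bP_x$ and minus vertices choose nothing. Given all other spins, $\sigma_u=+1$ has probability at most $s=1/(1+e^{-4d\beta})$. Hence the conditional law of $N(u)-u$ is $s_u\bP_x+(1-s_u)\bD_\emptyset$ with a random $s_u\le s$.

The function $x\mapsto\bP_x[H_A]=1-(1-x)^{|A|}$ is concave and vanishes at $0$. So $\sqrt s\,\bP_x[H_A]\le\bP_{\sqrt s\,x}[H_A]$, and therefore $s\,\bP_x[T]\le\bP_{\sqrt s\,x}[T]$ for every test $T$. By Theorem~\ref{thm:main}, Bernoulli bond percolation with parameter $sx^2$ percolates. Letting $\beta\downarrow g_d/(2d)$ gives the bound.

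The bound is increasing in $g_d$. For $d=4,\dots,8$, the values of $g_d$ are below $1.240$, $1.157$, $1.117$, $1.094$ and $1.079$ \cite[Section~5.9]{Fin}. For $d=4,\dots,7$, this gives upper bounds $0.246$, $0.188$, $0.154$ and $0.131$, each smaller than $1/d$. Finally, $g_d=\int_0^\infty e^{-t}\,\mathbb E[e^{(t/d)\cos\Theta}]^d\,{\rm d}t$ with $\Theta$ uniform on $[0,2\pi]$, and this is nonincreasing in $d$ by Jensen's inequality. For $d\ge8$, we thus get $d\,p_c(d)\le1.079/(1+e^{-2.158})<1$.
\end{proof}

The inequality $p_c(d)<1/d$ in specific dimensions is raised as an unresolved point in \cite[Section~3.1]{BJKLRT}. For $d\ge11$, much sharper bounds are given in \cite{FH}, and \cite{JL} also contains second-moment bounds for intermediate dimensions. Proposition~\ref{prop:ising} does not reach $d=3$.

\end{document}
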